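\documentclass[letterpaper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,xspace}
\usepackage[font=itshape]{quoting}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rev}{\ensuremath{\mathit{REV}}\xspace}
\newcommand{\rar}{\ensuremath{\mathit{RAR}}\xspace}
\newcommand{\lex}{\ensuremath{\mathit{LEX}}\xspace}

\begin{document}

\title{Symmetric and Non-Bossy Healthcare Rationing in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When scarce medical units are reserved for categories that rank patients differently, the Reverse Rejecting rule of Aziz and Brandl allocates as many units as possible, respects priorities, and is strategyproof and weakly non-bossy. Later rules achieve full non-bossiness by processing the categories one after another. In both cases, an arbitrary ordering can decide the outcome for most patients. We give a deterministic rule that has all of these properties, is non-bossy even for groups, and runs in almost-linear time. With strict priorities, its tie-breaking affects at most one patient per category. Random tie-breaking makes it anonymous, neutral, and priority-respecting ex ante. We prove that no such lottery over non-bossy rules can also be population monotone or strategyproof for the categories. Population monotonicity becomes attainable if the incentive properties are required only in expectation.

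\par\vskip\baselineskip
\textbf{Keywords:} Reserve systems, non-bossiness, ex ante fairness, minimum cost flow.
\end{abstract}

\section{Introduction}

A reserve system divides a scarce supply of vaccines or ventilators among categories, such as front-line workers and the elderly. Each category has its own eligibility criteria and its own ranking of the patients \citep{PSUY24}. The quotas are meant to express how much weight society gives to each concern. They do not determine the allocation, however, because a patient who qualifies for two categories frees a unit in whichever one she does not use.

\citet{AB21} showed that this choice can be made without wasting units or rewarding patients for concealing their claims. Their main theorem states that the Reverse Rejecting (\rev) rule complies with the eligibility requirements, respects priorities, returns a maximum size matching, is weakly non-bossy and strategyproof, and runs in strongly polynomial time. The rule solves one matching problem per patient, and it is bossy: a rejected patient can change who is served. \citet{AIP25} obtained full non-bossiness with rules that let the categories choose in a fixed order.

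Both approaches give considerable power to an ordering, of the patients or of the categories, that is no part of the quotas or the priorities. With just two categories, the ordering can decide the outcome for two thirds of the patients. Drawing it at random restores symmetry, but then a category may give a chance to its last patient while a much more urgent one risks rejection. This leads to the question we study.
\begin{quoting}
Can the guarantees of the \rev rule, together with full non-bossiness, be achieved while treating all patients and all categories symmetrically and respecting priorities before any lottery is drawn?
\end{quoting}

\paragraph{Contribution}
The answer is yes, and the computation takes little more time than reading the instance. We introduce the Rank-and-Refine (\rar) rule, a deterministic rule that uses two orderings to break ties. Theorem~\ref{thm:rar} shows that it
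\begin{enumerate}[label=(\roman*)]
\item complies with the eligibility requirements, respects priorities, and has maximum size,
\item is strategyproof and non-bossy, even for groups of rejected patients,
\item never drops a patient when quotas increase,
\item runs in time $m^{1+o(1)}$ on instances of size $m$,
\item is symmetric and respects priorities ex ante when the orderings are drawn at random, and
\item lets the orderings affect at most one patient per category when priorities are strict.
\end{enumerate}
The first four properties hold for every draw, so the draw can be published before patients report anything. No symmetric rule improves on the bound in (vi).

One would like to add two further properties that are known for sequential rules. The first is population monotonicity, which says that no patient suffers when another one leaves. The second is strategyproofness for the categories. Theorem~\ref{thm:imp} shows that neither can be added, by any rule. Theorem~\ref{thm:lex} shows that population monotonicity is attainable once the incentive properties are required only in expectation. Hence, for symmetric maximum size rules that respect priorities ex post, any two of the following are compatible, but not all three: respect of priorities ex ante, non-bossiness for every draw, and population monotonicity.

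\section{Related Work}

The rationing model is due to \citet{PSUY24}. Following \citet{AB21}, several papers have combined maximum size with heterogeneous priorities by fixing one agent-category pair at a time, in an order given by a precedence ordering of the categories. We refer to such rules as \emph{sequential}. \citet{Evr23} proves that his rule is path independent and hence population monotone. He implements it in time $O(qnk^4)$ for $q$ units, $n$ agents, and $k$ categories. \citet{AIP25} obtain non-bossiness and, for unit quotas, strategyproofness for both sides. \citet{DIY26} generalize a sequential rule of Sun and use it within deferred acceptance. They document that the precedence ordering has distributional effects in Chilean school choice. We know of no earlier non-bossy, priority-respecting, maximum size rule with an almost-linear running time.

\citet{Del21} removes the precedence ordering by processing all categories simultaneously. The ex ante notion of respecting priorities that we use is his, as is the idea of confining fractional shares to one agent per category. His efficiency requirement is non-wastefulness, which is weaker than maximum size. \citet{Azi23} obtains symmetry together with maximum size through an eating algorithm. Our leximin rule follows that approach, using the leximin description of eating rules \citep{Bog15,AB22}. What we add there is the proof of the incentive and monotonicity properties, with ties allowed. To our knowledge, no lottery over strategyproof maximum size rules was known to be symmetric and to respect priorities ex ante.

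The \rar rule starts from a weighted matching problem. Weighted matchings were used in a preliminary version of \citet{AB21}, and rank-based weights are the subject of \citet{BEK23}. They show that all optimal solutions, including fractional ones, respect priorities, and our proof of ex ante fairness rests on this observation. The new step is a way of selecting among the optimal solutions that is both non-bossy and fast. Refining an optimal face in logarithmically many rounds is an idea from the work of \citet{FGT16} on isolating perfect matchings, although our weights and our measure of progress differ from theirs. Each round uses the minimum cost flow algorithm of \citet{BCK23}.

\section{Model}

An instance $I=(N,C,(\succsim_c),(q_c))$ consists of a set $N$ of $n\ge1$ agents and a set $C$ of $k\ge1$ categories. Category $c$ has $q_c\in\mathbb N$ units and a priority ranking $\succsim_c$, which is a complete preorder on $N\cup\{\emptyset\}$. Agent $i$ is \emph{eligible} for $c$ if $i\succ_c\emptyset$, and $E$ denotes the set of eligible pairs $(i,c)$. Priorities are \emph{strict} if no category has a tie between eligible agents. Each ranking is given as a list of the eligible agents with ties marked, so the size of the instance is $m=n+k+|E|$.

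A matching is a map $\mu\colon N\to C\cup\{\emptyset\}$ with $|\mu^{-1}(c)|\le q_c$ for all $c$. We also view it as the set of pairs $(i,\mu(i))$ with $\mu(i)\neq\emptyset$. Agent $i$ is \emph{unmatched} if $\mu(i)=\emptyset$, and category $c$ is \emph{full} if $|\mu^{-1}(c)|=q_c$. The basic requirements are those of \citet{AB21}.

\begin{definition}[Valid matching]
A matching $\mu$ \emph{complies with the eligibility requirements}, or is \emph{feasible}, if $\mu\subseteq E$. It has \emph{maximum size} if it is feasible and no feasible matching is larger. It \emph{respects priorities} if there are no $i,j,c$ with $\mu(i)=c$, $\mu(j)=\emptyset$, and $j\succ_c i$. It is \emph{valid} if it has all three properties.
\end{definition}

An \emph{allocation rule} $f$ selects a matching for each instance. Agents can manipulate by understating their claims. We say that the priority of a set $S\subseteq N$ \emph{decreases} from $I$ to $I'$ if the instances differ only in the priorities, every category ranks $(N\setminus S)\cup\{\emptyset\}$ in the same way in both, and
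\[
j\succsim_c i\implies j\succsim_c' i
\qquad\text{and}\qquad
j\succ_c i\implies j\succ_c' i
\]
for all $i\in S$, $j\in(N\setminus S)\cup\{\emptyset\}$, and $c\in C$. This includes hiding eligibility. Every pair that is eligible in $I'$ is eligible in $I$.

\begin{definition}[Strategyproofness and non-bossiness]
An allocation rule $f$ is \emph{group non-bossy} if $f(I)$ and $f(I')$ match the same agents whenever the priority of a set $S$ of agents unmatched in $f(I)$ decreases from $I$ to $I'$. It is \emph{non-bossy} if this holds for $|S|=1$. It is \emph{strategyproof} if, for $|S|=1$, the agent in $S$ is unmatched in $f(I')$.
\end{definition}

Non-bossiness implies strategyproofness. It also implies the weak non-bossiness of \citet{AB21}, which protects only the agents below the manipulator in a baseline ordering. Under a group non-bossy rule, no coalition of unmatched agents can obtain a unit for any of its members.

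A \emph{random rule} selects a lottery over matchings for each instance. We write $x_{ic}$ for the probability that $i$ is matched to $c$ and let $x_i=\sum_c x_{ic}$. The next two definitions formalize the question from the introduction.

\begin{definition}[Symmetry and ex ante validity]
A random rule is \emph{symmetric} (anonymous and neutral) if renaming agents and categories renames its lottery accordingly. It \emph{respects priorities ex ante} if $x_{ic}>0$ and $j\succ_c i$ imply $x_j=1$. It is \emph{ex ante valid} if, in addition, it randomizes only over maximum size matchings.
\end{definition}

\begin{definition}[Universal non-bossiness]
A random rule is \emph{universally non-bossy} if, for any fixed $N$, $C$, and $(q_c)$, it is induced by a probability distribution over non-bossy allocation rules.
\end{definition}

Every matching drawn by an ex ante valid rule is valid. Our last axioms apply to allocation rules as well, viewed as degenerate random rules.

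\begin{definition}[Monotonicity]
A random rule is \emph{resource monotone} if raising quotas never lowers any $x_j$. It is \emph{population monotone} if deleting an agent from the instance never lowers $x_j$ for a remaining agent $j$.
\end{definition}

\section{Issues with Selecting by an Ordering}\label{sec:issues}

Our first example shows how much can depend on an ordering.

\begin{example}\label{ex:order}
There are three groups $A,B_1,B_2$ of $t$ agents each, where $t$ is even, and two categories with $t$ units each. Both categories rank $A$ first, in the same strict order. After that, $c_1$ strictly ranks $B_1$ and $c_2$ strictly ranks $B_2$. No other pairs are eligible.

If $c_1$ chooses first, it takes $A$, so all of $B_2$ and none of $B_1$ is served. If $c_2$ chooses first, the roles are reversed. Likewise, the \rev rule rejects all of $B_1$ or all of $B_2$ if that group comes last in the baseline ordering. With a random ordering, the last agent in $B_1$ is sometimes served and the first is sometimes rejected, so priorities are violated ex ante.
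\end{example}

The symmetric solution is to serve $A$ and the upper halves of $B_1$ and $B_2$. It results from minimizing ranks. For $(i,c)\in E$, let
\[
r(i,c)=|\{j\in N: j\succ_c i\}|.
\]
A maximum size matching is \emph{rank-minimal} if it minimizes the sum of $r$ among all maximum size matchings. There may be several, and choosing among them by a baseline ordering of the agents is bossy. We can see this in the instance that \citet{AB21} use to show that the \rev rule is bossy.

\begin{example}\label{ex:bossy}
Two categories have one unit each and the rankings $1\succ_{c_1}4\succ_{c_1}2\succ_{c_1}\emptyset$ and $1\succ_{c_2}3\succ_{c_2}\emptyset$. The rank-minimal matchings serve $\{1,3\}$ or $\{1,4\}$, and the baseline ordering $1,2,3,4$ selects $\{1,3\}$. If agent~4 hides her eligibility, they serve $\{1,3\}$ or $\{1,2\}$, and the baseline ordering selects $\{1,2\}$.
\end{example}

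Ties should therefore be broken by positions in the rankings, regardless of who occupies them. Giving each position its own power of two would do this, but it requires weights with $\Omega(|E|)$ bits. The next section shows that $O(\log^2 m)$ bits suffice.

\section{The Rank-and-Refine Rule}

The rule uses linear programming duality for weighted bipartite matching. Given weights $w\colon E\to\mathbb N$, a \emph{dual solution} is a pair $(p,y)\in\mathbb R_{\ge0}^N\times\mathbb R_{\ge0}^C$ with $p_i+y_c\ge w(i,c)$ for all $(i,c)\in E$. It is \emph{optimal} if it minimizes $\sum_ip_i+\sum_cq_cy_c$. We call $p_i$ the \emph{price} of agent $i$. A feasible matching $\mu$ and a dual solution $(p,y)$ are both optimal if and only if
\begin{equation}\label{eq:cs}
p_i+y_c=w(i,c)\ \text{ for }(i,c)\in\mu,\qquad
p_i=0\ \text{ if $i$ is unmatched},\qquad
y_c=0\ \text{ if $c$ is not full}.
\end{equation}

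Fix an ordering $\pi$ of the agents and a numbering $\sigma\colon C\to\{1,\dots,k\}$ of the categories by distinct numbers. Let $\succ_c^\pi$ order the agents eligible for $c$ according to $\succsim_c$, with ties broken by $\pi$. Let $r^\pi(i,c)$ be the number of agents preceding $i$ in $\succ_c^\pi$. Define
\[
K=(n+k)^2,\qquad L=\lfloor\log_2k\rfloor+1,\qquad
w_0(i,c)=K^2-K\,r(i,c)-r^\pi(i,c).
\]
In any matching, the sums of $r$ and of $r^\pi$ are at most $K-1$. Hence every maximum weight matching for $w_0$ is rank-minimal. The Rank-and-Refine (\rar) rule breaks the remaining ties by repeatedly giving a small bonus, which depends on the category, to agents whose price has always been zero.

\begin{quoting}
Start with $Z_{-1}=N$. In round $s=0,\dots,L$, choose any optimal dual solution $(p^s,y^s)$ for $w_s$ and let $Z_s=\{i\in Z_{s-1}:p_i^s=0\}$. If $s<L$, define
\[
w_{s+1}(i,c)=
\begin{cases}
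K\,w_s(i,c)+\sigma(c)&\text{if }i\in Z_s,\\
K\,w_s(i,c)&\text{otherwise.}
\end{cases}
\]
Return any feasible matching of maximum weight for $w_L$.
\end{quoting}

A \emph{run} is a sequence of such choices. We will see that all runs match the same agents. For the \emph{random} \rar rule, we draw $\pi$ and $\sigma$ uniformly and independently, rename agents and categories by their positions in these orderings, and apply a fixed implementation of the rule.

\begin{example}[Illustration of the \rar rule]
In Example~\ref{ex:bossy}, let $\sigma(c_1)=1$ and $\sigma(c_2)=2$. An optimal dual solution for $w_0$ has $y_{c_1}=y_{c_2}=K^2-K-1$, $p_1=K+1$, and all other prices zero. So $Z_0=\{2,3,4\}$. The matching $\{(1,c_1),(3,c_2)\}$ earns a bonus of 2, and $\{(4,c_1),(1,c_2)\}$ earns a bonus of 1. The rule serves agents 1 and 3. If agent~4 hides her eligibility, agent~2 inherits her weight and her bonus, and the outcome stays the same.
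\end{example}

\begin{theorem}[Properties of the \rar rule]\label{thm:rar}
For all $\pi$ and $\sigma$, the \rar rule
\begin{enumerate}[label=(\roman*)]
\item returns a valid matching,
\item is group non-bossy, and thus strategyproof,
\item is resource monotone, and
\item can be computed deterministically in time $m^{1+o(1)}$.
\end{enumerate}
The random \rar rule
\begin{enumerate}[label=(\roman*),start=5]
\item is symmetric, ex ante valid, and universally non-bossy, and
\item has $0<x_i<1$ for at most $k$ agents if priorities are strict.
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas. Given a run, let $F_s$ be the set of feasible matchings of maximum weight for $w_s$. The weights are integers, and the bonuses added to a matching in one round sum to at most $nk<K$. Therefore $F_0\supseteq F_1\supseteq\dots\supseteq F_L$. An agent outside $Z_s$ has had a positive price, so by \eqref{eq:cs} she is matched in every matching in $F_s$.

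\begin{lemma}\label{lem:halving}
In any run, all matchings in $F_L$ match the same agents.
\end{lemma}

\begin{proof}
Let $A_s$ be the set of pairs $(i,c)$ with $i\in Z_s$ that belong to some but not all matchings in $F_s$. Then $A_{s+1}\subseteq A_s$, and it suffices to show that $A_L=\emptyset$. If $(i,c)\in A_0$, then \eqref{eq:cs} gives $w_0(i,c)=y_c^0$. Since $w_0(\cdot,c)$ is injective, each category occurs in at most one pair of $A_0$. Thus $|A_0|\le k<2^L$. We prove that $|A_{s+1}|\le|A_s|/2$ for $s<L$.

Let $\delta_c=y_c^{s+1}-Ky_c^s$. If $(i,c)$ belongs to a matching in $F_{s+1}$, then \eqref{eq:cs} applies to it in rounds $s$ and $s+1$. Subtracting the two equations gives
\begin{equation}\label{eq:delta}
\delta_c=\sigma(c)\ \text{ if }i\in Z_{s+1},
\qquad
\delta_c=Kp_i^s-p_i^{s+1}\ \text{ if }i\notin Z_s.
\end{equation}
Take $e=(i,c)\in A_{s+1}$ and $\mu,\nu\in F_{s+1}$ with $e\in\mu\setminus\nu$. Let $D=\{d\in C:\delta_d=\sigma(c)\}$. By \eqref{eq:delta}, $c\in D$. Every $d\in D$ has $y_d^{s+1}>0$ and is therefore full in both $\mu$ and $\nu$. An agent $j\notin Z_s$ is matched in both, and $\delta_{\mu(j)}=\delta_{\nu(j)}$ by \eqref{eq:delta}. So $\mu(j)\in D$ if and only if $\nu(j)\in D$. It follows that $\mu$ and $\nu$ contain equally many pairs from $Z_s\times D$.

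As $e$ is such a pair in $\mu\setminus\nu$, there is such a pair $e'=(i',c')$ in $\nu\setminus\mu$. Then $e'\in A_s$. Moreover $c'\ne c$, because $e$ and $e'$ are distinct members of $A_0$. Hence $\delta_{c'}=\sigma(c)\neq\sigma(c')$, and \eqref{eq:delta} shows that $e'\notin A_{s+1}$. Finally, $e'$ determines $\sigma(c)$, hence $c$, hence $e$. So $e\mapsto e'$ is an injection from $A_{s+1}$ to $A_s\setminus A_{s+1}$.
\end{proof}

\begin{lemma}\label{lem:runs}
Let $I'$ arise from $I$ by weakly raising the quotas. Let $\mu$ and $\mu'$ be the outcomes of runs on $I$ and $I'$ with the same $\pi$ and $\sigma$. Then every agent matched by $\mu$ is matched by $\mu'$. In particular, all runs on $I$ match the same agents.
\end{lemma}

\begin{proof}
Primes refer to the run on $I'$. Suppose that $i_0$ is matched by $\mu$ but not by $\mu'$. For each $c$, give as many agents as possible in $\mu^{-1}(c)\setminus\mu'^{-1}(c)$ distinct \emph{successors} in $\mu'^{-1}(c)\setminus\mu^{-1}(c)$. No agent is a successor twice, and $i_0$ is not a successor. Following successors therefore gives distinct agents $i_0,\dots,i_\ell$ such that $\mu(i_{h-1})=\mu'(i_h)=:c_h$ for $1\le h\le\ell$ and $i_\ell$ has no successor. Let $P=\{i_0,\dots,i_\ell\}$.

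If $\mu(i_\ell)=c\in C$, then $|\mu'^{-1}(c)|<|\mu^{-1}(c)|\le q_c'$. Reassigning the agents in $P$ according to $\mu$ would then enlarge $\mu'$, which has maximum size. So $\mu(i_\ell)=\emptyset$. Let $\nu$ and $\nu'$ arise from $\mu$ and $\mu'$, respectively, by exchanging their assignments of the agents in $P$. Each category keeps its number of agents, so both are feasible.

We show by induction on $s$ that $w_s$ and $w_s'$ agree on all pairs with an agent in $P$, and that $Z_{s-1}\cap P=Z_{s-1}'\cap P$. This is clear for $s=0$. If it holds for $s$, then
\[
w_s(\nu)-w_s(\mu)=w_s'(\mu')-w_s'(\nu').
\]
The left side is at most zero and the right side is at least zero. Thus $\nu\in F_s$ and $\nu'\in F_s'$. By \eqref{eq:cs}, both dual solutions of round $s$ satisfy the constraints for $(i_{h-1},c_h)$ and $(i_h,c_h)$ with equality for all $h$. Both give price zero to $i_0$, who is unmatched in $\nu$ and in $\mu'$. These equations determine the prices along $P$, so $p^s$ and $p'^s$ agree on $P$. Hence $Z_s\cap P=Z_s'\cap P$, and the claim holds for $s+1$.

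For $s=L$, the argument gives $\nu\in F_L$. Since $\mu$ matches $i_0$ and $\nu$ does not, this contradicts Lemma~\ref{lem:halving}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rar}]
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Validity. The outcome is rank-minimal, so it is feasible and has maximum size. If an unmatched agent had a higher priority for $c$ than an agent matched to $c$, substituting her would lower the sum of ranks.

\item Group non-bossiness. Fix a run on $I$ with outcome $\mu$. Let the priority of a set $S$ of unmatched agents decrease from $I$ to $I'$. Let $w_0'$ be the initial weights for $I'$, and define $w_1',\dots,w_L'$ from $w_0'$ using the sets $Z_s$ of the run on $I$. We show that $(p^s,y^s)$ is a dual solution for $w_s'$ that satisfies \eqref{eq:cs} with $\mu$. The same choices then form a run on $I'$ with outcome $\mu$, and Lemma~\ref{lem:runs} completes the proof.

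Fix a category $c$. If no unmatched agent is eligible for $c$ in $I$, its eligible agents and their weights are the same in both instances. Otherwise, let $u$ be the first unmatched agent in $\succ_c^\pi$, and let $H$ be the set of agents preceding her. Then $H\cap S=\emptyset$. Also $\mu^{-1}(c)\subseteq H$, since replacing a later agent by $u$ would raise $w_0(\mu)$.

In $I'$, the agents in $H$ still come first in the tie-broken ranking of $c$ and compare with each other as before. So $w_s'(h,c)=w_s(h,c)$ for all $h\in H$ and all $s$. This covers the pairs of $\mu$.

Now let $j\notin H$ be eligible for $c$ in $I'$. All of $H$ precedes $j$, so $r'^\pi(j,c)\ge|H|=r^\pi(u,c)$. If $h\succ_cu$, then $h\in H$ and $h\succ_cu\succsim_cj$, so $h\succ_c'j$. Thus $r'(j,c)\ge r(u,c)$, and $w_0'(j,c)\le w_0(u,c)$. Agent $u$ is unmatched in $\mu$, which lies in every $F_s$. She therefore has price zero and receives the bonus in every round. It follows that
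\[
w_s'(j,c)\le w_s(u,c)\le p_u^s+y_c^s=y_c^s\le p_j^s+y_c^s,
\]
as required.

\item Resource monotonicity. This is Lemma~\ref{lem:runs}.

\item Running time. \citet[Theorem~1.1]{BCK23} compute an exact minimum cost flow deterministically in time $M^{1+o(1)}\log U\log W$. Here the network has $M$ arcs, integral demands and capacities of absolute value at most $U$, and integral costs of absolute value at most $W$. The flow is rounded to an integral one. Our weights are at most $2K^{L+2}$ and so have $O(\log^2m)$ bits. There are $O(\log m)$ rounds, so it suffices to implement each round with two such computations on $O(m)$ arcs.

Add a vertex $o$ to $N\cup C$. Use arcs $(o,i)$ of capacity 1 and cost zero, arcs $(i,c)\in E$ of capacity 2 and cost $-w_s(i,c)$, and arcs $(c,o)$ of capacity $\min\{q_c,n+1\}$ and cost zero. A minimum cost circulation gives a matching in $F_s$, and its residual network has no negative cycle. Add to the residual network a source with an arc of cost zero to every vertex, and let $d$ denote distances from this source. To compute $d$, send one unit from the source to every vertex at minimum cost, with non-binding capacities; every path from the source that carries flow is a shortest path. The inequalities that $d$ satisfies on the residual arcs show that
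\[
p_i=\max\{d(i)-d(o),0\},\qquad y_c=\max\{d(o)-d(c),0\}
\]
is a dual solution satisfying \eqref{eq:cs}.

\item Symmetry and ex ante validity. Symmetry holds by construction, and universal non-bossiness follows from (ii). The rank-minimal matchings do not depend on $\pi$ or $\sigma$. They are the maximum weight matchings for the weights $K-r(i,c)$. Fix an optimal dual solution $(p,y)$ for these weights. Suppose that $x_{ic}>0$, $x_j<1$, and $j\succ_ci$. Then $(i,c)$ belongs to a rank-minimal matching and $j$ is unmatched in one. By \eqref{eq:cs},
\[
y_c=p_j+y_c\ge K-r(j,c)>K-r(i,c)=p_i+y_c\ge y_c,
\]
a contradiction.

\item Dependence on the draw. Let $0<x_i<1$ and choose $c$ with $x_{ic}>0$. With $(p,y)$ as in (v), we have $p_i=0$ and hence $r(i,c)=K-y_c$. Under strict priorities, at most one agent per category satisfies this equation.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}[The bound of $k$ agents is optimal]
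Take $k\ge2$ categories with one unit each and rankings $a\succ_cb_c\succ_c\emptyset$, where the agents $b_c$ are distinct. Every valid matching serves $a$ and all but one of the $b_c$. So any symmetric lottery over valid matchings serves each $b_c$ with probability $1-1/k$.
\end{remark}

\begin{remark}[Unreserved units]
\citet{AB21} extend their theorem to preferential categories $C_p$ and two unreserved categories $c_u^1$ and $c_u^2$, processed first and last, for which everyone is eligible. Our rule extends in the same way. Let $g=Kr+r^\pi$, and let $w_0$ equal $K^8-K^4g$ on $c_u^1$, $K^8+K^6-K^2g$ on $C_p$, and $K^8-g$ on $c_u^2$. The proofs of (i)--(iv) carry over. They use only that optimal matchings have maximum size and that the weights within a category are a fixed strictly decreasing function of $g$.

The sum of $g$ over a matching is less than $K^2$. So the outcome maximizes size, then the number of agents in $C_p$, and then minimizes the sums of $g$ on $c_u^1$, $C_p$, and $c_u^2$, in this order. A largest feasible matching to $C_p$ extends to a maximum size matching by adding unreserved units, so the outcome is a maximum beneficiary assignment. A violation of their order preservation axiom is a feasible swap that improves an earlier one of the three sums at the expense of a later one, so none occurs.
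\end{remark}

\section{Population Monotonicity}

When an agent leaves, those behind her move up in the rankings. This changes the weights and may harm another agent. We first show that this drawback is shared by every rule with property (v) of Theorem~\ref{thm:rar}. We then show how to avoid it by weakening the incentive requirement.

\subsection{An Impossibility}

The same instances settle whether categories can be given incentives to report their rankings truthfully. A random rule is \emph{strategyproof for categories} if no category $c$ can raise $\sum_{j\succsim_ci}x_{jc}$ for any eligible agent $i$ by reordering its eligible agents, where $\succsim_c$ is its true ranking. For deterministic rules and unit quotas, this is the notion of \citet{AIP25}.

\begin{theorem}[Limits of symmetric rules]\label{thm:imp}
A symmetric, ex ante valid, and universally non-bossy random rule is neither population monotone nor strategyproof for categories. Seven agents and four categories with unit quotas and strict priorities suffice for both violations.
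\end{theorem}

\begin{proof}
Take agents $a_1,a_2,b_1,\dots,b_4,z$ and categories $c_1,\dots,c_4$ with one unit each. For $T\subseteq\{1,2,3,4\}$, let $I_T$ be the instance in which $c_\ell$ has the ranking
\[
a_1\succ a_2\succ z\succ b_\ell\succ\emptyset\ \text{ if }\ell\in T,
\qquad
a_1\succ a_2\succ b_\ell\succ z\succ\emptyset\ \text{ if }\ell\notin T.
\]
The remaining agents are tied at the bottom. In each $I_T$, with or without $z$, every valid matching serves $a_1$, $a_2$, and exactly two other agents.

In $I_\emptyset$, symmetry gives $x_{b_\ell}\le1/2$ for all $\ell$, so respect of priorities ex ante gives $x_z=0$. Let $f$ be a non-bossy rule that is drawn with positive probability. Then $f(I_\emptyset)$ leaves $z$ and two of the $b_\ell$ unmatched, say $b_1$ and $b_2$. We obtain $I_{\{1,2\}}$ by decreasing the priority of $b_1$ and then that of $b_2$. So $z$ is unmatched in $f(I_{\{1,2\}})$. Using respect of priorities ex ante again, we conclude that
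\begin{equation}\label{eq:z}
x_z<1\quad\text{and}\quad x_{b_1}=x_{b_2}=0\qquad\text{in }I_{\{1,2\}}.
\end{equation}
In this instance, therefore, $x_{b_3}+x_{b_4}=2-x_z>1$. After $z$ is deleted, symmetry gives $x_{b_3}=x_{b_4}=1/2$. This violates population monotonicity.

Now suppose that the rule is strategyproof for categories. Let $\alpha_\ell(T)$ be the probability that $c_\ell$ is matched to $a_1$ or $a_2$ in $I_T$, so that $\sum_\ell\alpha_\ell(T)=2$. Applying strategyproofness in both directions gives $\alpha_\ell(T)=\alpha_\ell(T\cup\{\ell\})$. By symmetry, $\alpha_1(\emptyset)=1/2$, and so $\alpha_1(\{1\})=1/2$. Symmetry among the other three categories gives $\alpha_2(\{1\})=1/2$. Hence $\alpha_2(\{1,2\})=1/2$ and, by symmetry, $\alpha_1(\{1,2\})=1/2$. In $I_{\{1,2\}}$, both $c_1$ and $c_2$ are always full and $b_1$ and $b_2$ are never matched. Thus $x_{zc_1}=x_{zc_2}=1/2$, contradicting \eqref{eq:z}.
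\end{proof}

The proof needs only one non-bossy rule to be drawn with positive probability. It does use that a rule sees nothing but the instance, so that a deleted agent leaves no trace in the rankings.

\subsection{The Leximin Rule}

Let $X(I)$ be the polytope of vectors $x\in\mathbb R_{\ge0}^E$ that have the largest total subject to $x_i\le1$ for all $i$ and $\sum_ix_{ic}\le q_c$ for all $c$. Its vertices are the maximum size matchings. For $(i,c)\in E$, let
\[
t_{ic}(x)=\sum_{j\succsim_ci}x_{jc}
\]
be the amount that $c$ gives to agents it ranks at least as high as $i$. The leximin (\lex) rule is defined as follows.

\begin{quoting}
For $x\in X(I)$, form the vector $v(x)$ with the entries $t_{ic}(x)$ and $n+1+x_{ic}$ for all $(i,c)\in E$. Choose the $x$ that maximizes the smallest entry of $v(x)$, then the second smallest, and so on. Decompose it into a lottery over maximum size matchings.
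\end{quoting}

The entries $t_{ic}$ let the categories consume their rankings at equal speed subject to maximum size, as in \citet{Azi23}. The other entries are larger than all of these and serve only to resolve ties. The maximizer is unique because $X(I)$ is convex and $v$ is affine and injective. We decompose it after a uniformly random renaming, so that the lottery does not depend on names.

\begin{theorem}[Properties of the \lex rule]\label{thm:lex}
The \lex rule
\begin{enumerate}[label=(\roman*)]
\item is symmetric and ex ante valid,
\item is population monotone and resource monotone,
\item is strategyproof and group non-bossy in expectation, in the following sense: if the priority of a set $S$ of agents with $x_i<1$ decreases, then no agent outside $S$ loses probability and $\sum_{i\in S}x_i$ does not increase; if this sum stays the same, so does $x_j$ for every $j\notin S$; and
\item can be computed in polynomial time.
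\end{enumerate}
\end{theorem}

\begin{proof}
We use one property of the outcome $x$.
\begin{itemize}
\item[($*$)] No direction from $x$ within $X(I)$ raises an entry of $v(x)$ that is strictly smaller than every entry it lowers.
\end{itemize}
Indeed, a small step in such a direction would be a leximin improvement.

(i) Symmetry and maximum size hold by construction. If $x_{ic}>0$, $j\succ_ci$, and $x_j<1$, then shifting probability from $(i,c)$ to $(j,c)$ raises $t_{jc}$ and lowers no entry of $t$. This contradicts ($*$).

(ii) and (iii) Let $I'$ arise from $I$ by deleting an agent, by raising quotas, or by a decrease in the priority of a set $S$ as in (iii). In the first two cases, let $S=\emptyset$. Primes refer to $I'$. We claim that $x_j'\ge x_j$ for every agent $j\notin S$ of $I'$. This proves (ii). It also proves (iii), since a decrease in priority cannot raise the maximum size of a matching.

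Extend $x$ and $x'$ by zeros to $N\times C$, let $\Delta=x'-x$, and write $\Delta(A,c)=\sum_{i\in A}\Delta_{ic}$. Suppose that the claim fails for $i_0$. We construct a sequence $i_0,c_1,i_1,c_2,\dots$ with
\[
\Delta_{i_{h-1}c_h}<0<\Delta_{i_hc_h}.
\]
Suppose we have reached an agent $a=i_{h-1}\notin S$ of $I'$ and a category $c=c_h$ with $\Delta_{ac}<0$. Then $x_{ac}>0$. By (i), every agent $j$ in $A=\{j\in N:j\succ_ca\}$ has $x_j=1$, so $A\cap S=\emptyset$. Apart from a deleted agent, the agents that $c$ ranks strictly above $a$ in $I'$ are therefore those in $A$, in the same order. Let $T$ be the set of agents tied with $a$ in $I'$, including $a$. They are also tied with $a$ in $I$. We choose $b=i_h$ according to the first of the following cases that applies.

\emph{Up step: $\Delta(A,c)>0$.} Let $b$ be a lowest ranked agent in $A$ with $\Delta_{bc}>0$. Then
\begin{equation}\label{eq:up}
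t_{bc}'(x')-t_{bc}(x)\ge\Delta(A,c)>0.
\end{equation}

\emph{Flat step: some $b\in T$ has $\Delta_{bc}>0$.} Choose such a $b$.

\emph{Down step: all other cases.} Now $\Delta(A\cup T,c)<0$, so
\begin{equation}\label{eq:down}
t_{ac}'(x')<t_{ac}(x).
\end{equation}
Choose $b\notin A\cup T$ with $\Delta_{bc}>0$, and note that $a\succsim_cb$ and $a\succ_c'b$. Such an agent exists. Otherwise $\Delta(N,c)<0$, so $c$ has spare capacity in $x'$. Since $x_{i_0}'<1$, we could then raise $x'$ slightly on $(i_0,c_1),\dots,(i_{h-1},c_h)$ and lower it equally on $(i_1,c_1),\dots,(i_{h-1},c_{h-1})$. This would increase its total.

Stop if $b$ has appeared before or if $x_b<1$. Otherwise $b\notin S$ and $x_b'\le1=x_b$. As $\Delta_{bc}>0$, agent $b$ is present in $I'$ and has a category where $\Delta$ is negative, so we can continue. The construction ends with a cycle, in which case we discard the steps before the cycle, or with a path from $i_0$ to an agent $b$ with $x_b<1$.

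Let $P$ be the set of pairs $(i_h,c_h)$ and $Q$ the set of pairs $(i_{h-1},c_h)$ of the retained steps. Let $D$ be the vector that is $1$ on $P$, $-1$ on $Q$, and zero elsewhere. All these pairs are eligible in both instances. For small $\varepsilon>0$, we have $x+\varepsilon D\in X(I)$ and $x'-\varepsilon D\in X(I')$.

Let $u$ and $u'$ be the minima of $t_{bc}(x)$ and $t_{bc}'(x')$ over the up steps. Let $d$ and $d'$ be the minima of $t_{ac}(x)$ and $t_{ac}'(x')$ over the down steps. An empty minimum is $\infty$. Flat steps change no entry of $t$ or $t'$. In the direction $D$ from $x$, an up step raises $t_{bc}$ and lowers no entry of $t$, while a down step affects only entries of $t$ with value at least $t_{ac}(x)$. So ($*$) gives $u\ge d$. In the direction $-D$ from $x'$, a down step raises $t_{ac}'$ and lowers no entry of $t'$, while an up step affects only entries of $t'$ with value at least $t_{bc}'(x')$. So $d'\ge u'$.

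If some step is not flat, these two inequalities show that both up and down steps occur. Then \eqref{eq:up} and \eqref{eq:down} give $d'<d\le u<u'$, a contradiction. If all steps are flat, only the entries $n+1+x_{ic}$ change, and ($*$) gives $\min_Px\ge\min_Qx$ and $\min_Qx'\ge\min_Px'$. But $x'>x$ on $P$ and $x'<x$ on $Q$, so
\[
\min_Qx'<\min_Qx\le\min_Px<\min_Px',
\]
again a contradiction. This proves the claim.

(iv) Repeatedly maximize the smallest entry of $v$ that is not yet fixed. Then fix an entry that cannot exceed this value in any maximizer; one exists by convexity. This takes $O(|E|^2)$ linear programs. The fixed values are entries of $v(x)$, so it remains to bound the encoding length of $x$. Add to $X(I)$ the inequalities that keep the entries of $v$ in a sorted order that they have at $x$. On the resulting polytope, $x$ is the unique lexicographic maximizer of a sequence of affine functions. It is thus a vertex and has polynomial encoding length. The lottery is obtained by the standard polynomial-time decomposition of a fractional bipartite matching.
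\end{proof}

\begin{remark}[The sequential rule]\label{rem:seq}
Break ties by $\pi$, add $(n+1)\sigma(c)$ to each entry $t_{ic}$, and replace the constant $n+1$ in the other entries by $(n+1)(k+1)$. The proof above still gives all properties except symmetry. The entries $t_{ic}$ now have the same sorted order throughout $X(I)$ and determine $x$, so the outcome is a vertex. It is the matching in which the categories choose in the order $\sigma$ subject to maximum size. This recovers the fact that the sequential rule is non-bossy and monotone \citep{Evr23,AIP25}. Drawing $\pi$ and $\sigma$ at random makes it symmetric.
\end{remark}

Table~\ref{tab:rules} compares the three random rules. Each fails exactly one of the three properties that Theorem~\ref{thm:imp} shows to be incompatible.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
&Sequential&\rar&\lex\\
\midrule
symmetry&\checkmark&\checkmark&\checkmark\\
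every outcome is valid&\checkmark&\checkmark&\checkmark\\
strategyproofness in expectation&\checkmark&\checkmark&\checkmark\\
resource monotonicity&\checkmark&\checkmark&\checkmark\\
\midrule
respect of priorities ex ante&--&\checkmark&\checkmark\\
population monotonicity&\checkmark&--&\checkmark\\
universal non-bossiness&\checkmark&\checkmark&--\\
\midrule
running time&polynomial&$m^{1+o(1)}$&polynomial\\
\bottomrule
\end{tabular}
\caption{The sequential rule of Remark~\ref{rem:seq} and the \rar rule, both with uniformly random orderings, and the \lex rule. The negative entries follow from Theorem~\ref{thm:imp}.}
\label{tab:rules}
\end{table}

\begin{remark}[Remaining questions]
We do not know whether Theorem~\ref{thm:imp} holds with two or three categories. Nor do we know whether a symmetric, ex ante valid, and population monotone rule can be a lottery over strategyproof allocation rules. By the proof of Theorem~\ref{thm:imp}, every rule in such a lottery would have to be bossy.
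\end{remark}

\end{document}
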